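\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs,slashed}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\ISO}{\mathsf{ISO}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dZ}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
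\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isometry groups of quantum tori]{Isometry groups of quantum tori and the Hilbert--Smith problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we ask when the isometry group of a quantum torus, for a metric in the Lipschitz class of the flat one, is a Lie group. We first prove a Myers--Steenrod theorem: on every quantum torus, the isometry group of every continuous metric is a Lie group. We then show that without continuity the answer depends on arithmetic. On the irrational rotation algebra of angle $\vartheta$, all these isometry groups are Lie groups if, and only if, $\vartheta$ is badly approximable. For all other irrational angles, and for almost every quantum torus of each dimension $d\geq2$, the $p$-adic integers act faithfully by isometries of a metric spectral triple of spectral dimension $d$ whose Connes metric is bi-Lipschitz equivalent to the flat one. Thus the Lipschitz case of the Hilbert--Smith conjecture, a theorem of Repov\v{s} and \v{S}\v{c}epin for manifolds, fails in noncommutative geometry. We also prove that isometry groups are upper semicontinuous at continuous metrics.
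\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In Connes' approach to geometry, a Riemannian manifold is replaced by a spectral triple $(\A,\Hilbert,\Dirac)$, and distances are recovered from the seminorm $\Lip_\Dirac(a)=\|[\Dirac,a]\|$ \cite{Connes89}. Rieffel isolated the metric part of this structure in the notion of a quantum compact metric space $(\A,\Lip)$ \cite{Rieffel98}. Two groups of symmetries come with these objects. The group $\ISO(\A,\Lip)$ consists of all $\ast$-automorphisms which preserve $\Lip$. Park's group $\Iso(\A,\Hilbert,\Dirac)\subseteq\ISO(\A,\Lip_\Dirac)$ consists of those implemented by a unitary commuting with $\Dirac$ \cite{Park}. Bassi, Conti, Farsi and Latr\'emoli\`ere proved that both groups are compact when the triple is metric \cite{BCFL}; see \cite{Rieffel04} for an earlier result on order unit spaces. In their examples built from inductive limits, the isometry groups contain solenoids and $p$-adic integers. It is natural to ask whether such groups can also occur when the underlying space is a noncommutative \emph{manifold}.

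\medskip

For ordinary manifolds they cannot. Myers and Steenrod proved that the distance preserving maps of a Riemannian manifold form a Lie group \cite{MS}. The Hilbert--Smith conjecture asserts that every locally compact group acting faithfully on a connected manifold is a Lie group, or equivalently that the group $\Z_p$ of $p$-adic integers has no such action. It was proved for differentiable actions by Bochner and Montgomery \cite{BM}, for Lipschitz actions by Repov\v{s} and \v{S}\v{c}epin \cite{RS}, and in dimension three by Pardon \cite{Pardon}. A proof in general was recently announced in \cite{OpenAI}. By \cite{RS}, every metric on a closed manifold which is bi-Lipschitz equivalent to a Riemannian one has a Lie group of isometries. This is how one treats Finsler metrics which are merely continuous \cite{MT}.

We study this question for the basic noncommutative manifolds, the quantum tori $\A_\theta$, where $\theta$ is a real antisymmetric $d\times d$ matrix. Park computed $\Iso$ for the flat two-torus \cite{Park}, and the quantum isometry group of the flat Laplacian is found in \cite{BG}. Elliott described the smooth automorphisms of rotation algebras under a Diophantine condition \cite{Elliott}. These results concern symmetries which are known in advance to respect an elliptic operator or the smooth structure. An element of $\ISO$ is only known to be bi-Lipschitz, and we are not aware of any earlier result beyond compactness on the metric isometries of the curved tori of \cite{CM,DS,Lat15,Rosenberg}.

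\medskip

We call $\Lip$ a \emph{Lipschitz metric} on $\A_\theta$ if $(\A_\theta,\Lip)$ is a quantum compact metric space and $\Lip$ is equivalent to the flat seminorm. We call it \emph{continuous} if small translations are almost isometries, up to terms of order zero (Definition \ref{metric-def}). This includes the curved metrics just mentioned. Our first main result is a Myers--Steenrod theorem.

\begin{theorem*}[Theorem \ref{newman-thm} and Corollary \ref{ms-cor}]
For every $\theta$ and every continuous metric $\Lip$ on $\A_\theta$, the group $\ISO(\A_\theta,\Lip)$ is a compact Lie group.
\end{theorem*}

In view of \cite{RS}, one expects that continuity is superfluous. Our second main result shows that it is not, and settles the matter for irrational rotation algebras. Recall that an irrational number is badly approximable when its continued fraction has bounded partial quotients.

\begin{theorem*}[Theorem \ref{dichotomy-thm}]
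Let $\A$ be the rotation algebra of an irrational angle $\vartheta$. The following are equivalent.
\begin{enumerate}
\item The number $\vartheta$ is badly approximable.
\item Every locally compact group acting continuously and faithfully on $\A$ by bi-Lipschitz automorphisms is a Lie group.
\item $\ISO(\A,\Lip)$ is a Lie group for every Lipschitz metric $\Lip$.
\item $\Iso(\A,\Hilbert,\Dirac)$ is a Lie group for every spectral triple such that $\Lip_\Dirac$ is a Lipschitz metric.
\end{enumerate}
\end{theorem*}

Both sides of this alternative extend to higher dimensions. Badly approximable matrices are treated in Theorem \ref{bad-thm}, and the typical behavior is as follows.

\begin{theorem*}[Theorems \ref{action-thm}, \ref{triple-thm} and \ref{generic-thm}]
Let $d\geq2$. For almost every $\theta$, and for every compact metrizable Abelian group $G$, there is a metric spectral triple on $\A_\theta$ such that $\Lip_\Dirac$ is a Lipschitz metric and $G$ embeds in $\Iso(\A_\theta,\Hilbert,\Dirac)$. For $G=\Z_p$, the triple can be chosen of spectral dimension $d$.
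\end{theorem*}

The regularity of these actions cannot be improved to $C^1$ (Corollary \ref{c1-cor}). For $d\geq3$, we do not obtain a necessary and sufficient condition on $\theta$.

\medskip

The classical proofs use geodesics, fixed points or the cohomological dimension of orbit spaces, and we need substitutes for them. In Section \ref{sec:groups} we show that a small compact group must move the generators of $\A_\theta$ about as far as it moves any Lipschitz element. In Section \ref{sec:small} we magnify this displacement. For a continuous metric, it yields contractions of $\R^d$ for a suitable norm, and a maximum principle based on the L\"owner--Heinz inequality gives a contradiction. For a general Lipschitz metric, the displacement is concentrated on a set of small trace, and badly approximable tori have no room for this. In Section \ref{sec:torus} we use this room, when it exists, to build an action of $\T^\N$. Section \ref{sec:applications} derives the statements on spectral triples. It also shows that the isometry groups of metrics close to a continuous metric $\Lip$ embed in $\ISO(\A_\theta,\Lip)$.

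\section{Compact Groups of Bi-Lipschitz Automorphisms}\label{sec:groups}

We first fix our framework, and then prove the estimate on which all our positive results rest.

\subsection{The Lipschitz Metrics of a Quantum Torus}

\begin{notation}
The algebra $\A=\A_\theta$ is the universal C*-algebra generated by unitaries $u^n$, $n\in\Z^d$, with $u^nu^k=e^{\pi i\theta n\cdot k}u^{n+k}$. We write $u_j=u^{\mathbf e_j}$, where $(\mathbf e_j)$ is the canonical basis. The canonical trace is $\tau$, and $\|a\|_2=\tau(a^\ast a)^{1/2}$. The dual action is $\alpha_t(u^n)=e^{2\pi it\cdot n}u^n$ for $t\in\R^d$. Its generator in the direction $v$ is $\delta_v$, and $\delta_j=\delta_{\mathbf e_j}$. Smoothness always refers to $\alpha$. The Euclidean distance from a vector or a number $t$ to the integer lattice is denoted by $\dZ t$.
\end{notation}

The \emph{flat seminorm} is defined for all $a\in\A$ by
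\[
\Lip_0(a)\coloneqq\sup_{t\neq0}\frac{\|\alpha_t(a)-a\|}{|t|}\in[0,\infty].
\]
It is lower semicontinuous and Leibniz, and $\Lip_0(u^n)=2\pi|n|$. Since $\Ad u^n=\alpha_{\theta n}$, we have
\begin{equation}\label{comm-eq}
\|[u^n,a]\|\leq\dZ{\theta n}\,\Lip_0(a).
\end{equation}
By \cite{Rieffel98}, the set
\[
\mathcal B\coloneqq\{a\in\A:\Lip_0(a)\leq1,\ \tau(a)=0\}
\]
is compact, and the seminorm of the flat spectral triple $(\A,\Hilbert_0,\Dirac_0)$ is equivalent to $\Lip_0$. Averaging $\alpha$ against Jackson kernels gives, for integers $\lambda\geq1$, contractive Fourier multipliers $J_\lambda$ with range in the span of $\{u^n:|n|_\infty\leq\lambda\}$, such that
\begin{equation}\label{jackson-eq}
\|a-J_\lambda a\|\leq C_d\,\Lip_0(a)/\lambda .
\end{equation}

\begin{definition}\label{metric-def}
A \emph{Lipschitz metric} is a seminorm $\Lip$ on the self-adjoint part of $\dom\Lip_0$, whose unit ball is closed in $\A$, and such that $C^{-1}\Lip_0\leq\Lip\leq C\Lip_0$ for some $C$. It is \emph{continuous} if, for every $r>0$, there are a neighborhood $O$ of $0$ in $\R^d$ and a constant $C_r$ such that
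\[
\forall t\in O\quad\forall a\in\dom\Lip\qquad\Lip(\alpha_t(a))\leq(1+r)\Lip(a)+C_r\|a\|.
\]
\end{definition}

Every Lipschitz metric makes $\A$ a quantum compact metric space in the sense of \cite{BCFL}. Conversely, every such structure with the same domain as the flat one is a Lipschitz metric, by \cite{Lat16}.

\begin{example}
Let $E_i$ and $F_i$ be finitely many matrices over the C*-algebra generated by the left and right multiplications by $\A$ on $L^2(\A,\tau)$, and let $v_i\in\R^d$. Suppose that a Lipschitz metric satisfies
\[
\Lip(a)=\Big\|\sum_iE_i\,\delta_{v_i}(a)\,F_i\Big\|+O(\|a\|),
\]
where the derivatives are taken in the weak closure of $\A$. Replacing $a$ by $\alpha_t(a)$ in the first term amounts to translating the coefficients, which changes this term by $o(1)\Lip_0(a)$ as $t\to0$. So $\Lip$ is continuous. This covers the metrics arising from conformal deformations \cite{CM}, from the operators of \cite{DS,Lat15}, from Riemannian metrics as in \cite{Rosenberg}, and from bounded perturbations of Dirac operators.
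\end{example}

\begin{notation}
An automorphism $g$ is \emph{bi-Lipschitz} if $\Lip_0\circ g$ is equivalent to $\Lip_0$. For $g\in\Aut(\A)$ we set
\[
\ell(g)\coloneqq\sup_{a\in\mathcal B}\|g(a)-a\|\leq\sqrt d .
\]
For a compact subgroup $K$, we set $\ell(K)\coloneqq\sup_{g\in K}\ell(g)$ and $\mathbb E_K\coloneqq\int_Kg\,dg$. Thus
\begin{equation}\label{average-eq}
\|a-\mathbb E_K(a)\|\leq\ell(K)\,\Lip_0(a).
\end{equation}
\end{notation}

The length function $\ell$ induces the topology of pointwise convergence \cite{Lat16}. We will use the following result.

\begin{theorem}[\cite{BCFL}]\label{compact-thm}
Let $(\A,\Lip)$ be a quantum compact metric space and $C\geq1$. The set $\Aut(\A,\Lip,C)$ of automorphisms $g$ with $C^{-1}\Lip\leq\Lip\circ g\leq C\Lip$ is compact. In particular, $\ISO(\A,\Lip)$ is compact. For a metric spectral triple, $\Iso(\A,\Hilbert,\Dirac)$ is closed in $\ISO(\A,\Lip_\Dirac)$.
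\end{theorem}

\begin{lemma}\label{uniform-lemma}
Let $G$ be a compact group of bi-Lipschitz automorphisms. There is $C$ such that $\Lip_0\circ g\leq C\Lip_0$ for all $g\in G$. If $G$ is not a Lie group, then it has nontrivial closed normal subgroups $K_m$ with $\ell(K_m)\to0$.
\end{lemma}

\begin{proof}
The sets $\{g\in G:\Lip_0\circ g\leq k\Lip_0\}$ are closed and cover $G$. By Baire's theorem, finitely many translates of one of them cover $G$. The second assertion follows from the Peter--Weyl theorem.
\end{proof}

\subsection{The Displacement of a Compact Group}

For $g\in\Aut(\A)$, define the unitaries $c_n=c_n(g)\coloneqq g(u^n)u^{-n}$. They satisfy
\begin{equation}\label{cocycle-eq}
c_{n+k}=c_n\,\alpha_{\theta n}(c_k)=c_k\,\alpha_{\theta k}(c_n).
\end{equation}
Hence $n\mapsto\|c_n-1\|$ is subadditive, and for all $n$ and $k$,
\begin{equation}\label{central-eq}
\|\alpha_{\theta k}(c_n)-c_n\|\leq2\|c_k-1\|\leq4\pi|k|\,\ell(g).
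\end{equation}
The next lemma is in the spirit of the operator Bernstein inequalities of perturbation theory, for which see \cite{AP}.

\begin{lemma}\label{bernstein-lemma}
If $\lambda\geq1$ is an integer and $a=\sum_{|n|_\infty\leq\lambda}a_nu^n$, then
\[
\|g(a)-a\|\leq(4^d+1)\,\|a\|\max_{|k|_\infty<2\lambda}\|c_k-1\|.
\]
\end{lemma}

\begin{proof}
Let $s$ be the maximum. The function $f(k)=\prod_j\lambda^{-1}(1-|k_j|/\lambda)_+$ has sum $1$, so $x=\sum_kf(k)c_k$ satisfies $\|x-1\|\leq s$. Let $T_k=\sum_nf(k-n)a_nu^n$. Since the Fej\'er kernel is positive, $\|T_k\|\leq\lambda^{-d}\|a\|$. Moreover $\sum_kT_k=a$, and $T_k=0$ unless $|k|_\infty<2\lambda$. By \eqref{cocycle-eq} we have $g(u^n)c_k=c_{n+k}u^n$, so $g(a)x=\sum_kc_kT_k$. Thus $\|g(a)x-a\|\leq4^ds\|a\|$, and the lemma follows.
\end{proof}

\begin{theorem}\label{speed-thm}
For every $C\geq1$ there is $c>0$ with the following property. Let $K$ be a nontrivial compact group of automorphisms with $\Lip_0\circ g\leq C\Lip_0$ for all $g\in K$, and let $\varepsilon=\ell(K)$. For each integer $r$ with $1\leq r\leq c/\varepsilon$, there are $g\in K$ and $j$ such that
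\[
\|g(u_j^r)-u_j^r\|\geq c\,r\,\varepsilon .
\]
\end{theorem}

\begin{proof}
Choose $g\in K$ and $a\in\mathcal B$ with $\|g(a)-a\|\geq\varepsilon/2$, and set $b=a-\mathbb E_K(a)$. Then $\|b\|\leq\varepsilon$, $\Lip_0(b)\leq1+C$ and $g(b)-b=g(a)-a$. By \eqref{jackson-eq}, there is $\lambda\leq R/\varepsilon$ with $\|b-J_\lambda b\|\leq\varepsilon/8$, where $R\geq1$ depends only on $C$ and $d$. So $g$ moves $J_\lambda b$ by at least $\varepsilon/4$, while $\|J_\lambda b\|\leq\varepsilon$. Lemma \ref{bernstein-lemma} gives $n$ with $|n|_\infty<2R/\varepsilon$ and $\|c_n-1\|\geq s\coloneqq(4(4^d+1))^{-1}$. Dividing each coordinate of $n$ by $r$ and using subadditivity, we get
\[
s\leq\frac{2dR}{r\varepsilon}\max_j\|g(u_j^r)-u_j^r\|+2\pi d\,r\varepsilon .
\]
It suffices to take $c=s/(4\pi dR)$.
\end{proof}

A first consequence is an analogue of the Bochner--Montgomery theorem.

\begin{corollary}\label{c1-cor}
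Let $\A^1$ be the algebra of all $a\in\A$ such that $t\mapsto\alpha_t(a)$ is of class $C^1$. Every compact group $G$ of automorphisms which preserves $\A^1$ is a Lie group.
\end{corollary}

\begin{proof}
By the closed graph theorem, each $g\in G$ is bounded on the separable Banach space $\A^1$. By mollification and lower semicontinuity, $g$ is bi-Lipschitz. So $G$ acts on $\A^1$ by uniformly bounded operators. The orbit maps are Borel, because the norm of $\A^1$ is lower semicontinuous for the norm of $\A$. The action is therefore strongly continuous, by Pettis' automatic continuity theorem.

Suppose that $G$ is not a Lie group. Take $K_m$ as in Lemma \ref{uniform-lemma}, and let $b=u_j-\mathbb E_{K_m}(u_j)$. Then $\Lip_0(b)\to0$ and $\mathbb E_{K_m}(b)=0$, so $\|b\|=o(\ell(K_m))$ by \eqref{average-eq}. Since $\|g(u_j)-u_j\|\leq2\|b\|$ for $g\in K_m$, this contradicts Theorem \ref{speed-thm} with $r=1$.
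\end{proof}

\section{Small Subgroups and Isometry Groups}\label{sec:small}

We now exclude small subgroups, first under an assumption on the metric, and then under an assumption on $\theta$.

\subsection{Continuous Metrics}

Our aim is the following counterpart of Newman's theorem \cite{Newman}. No assumption is made on $\theta$.

\begin{theorem}\label{newman-thm}
Let $\Lip$ be a continuous metric on $\A_\theta$. There is $\kappa>0$ such that every compact group $K$ of automorphisms with $\ell(K)\leq\kappa$, and with $\Lip\circ g\leq(1+\kappa)\Lip$ for all $g\in K$, is trivial.
\end{theorem}

We argue by contradiction, so we work under the following assumption until the end of the proof.

\begin{hypothesis}\label{small-hyp}
The metric $\Lip$ is continuous, and $(K_m)_{m\in\N}$ is a sequence of nontrivial compact groups of automorphisms such that $\varepsilon_m\coloneqq\ell(K_m)\to0$ and $\Lip\circ g\leq(1+\kappa_m)\Lip$ for $g\in K_m$, where $\kappa_m\to0$.
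\end{hypothesis}

In particular, $\Lip_0\circ g\leq C\Lip_0$ for $g\in K_m$, with $C$ independent of $m$. Fix a free ultrafilter $\omega$, and let $\A^\omega\supseteq\A$ be the norm ultrapower. The group $\mathcal K=\prod_mK_m$ acts on $\A^\omega$, and so does $\R^d$, by $\beta_t=(\alpha_{\varepsilon_mt})_m$. Both actions fix $\A$ pointwise.

Let $P_m$ be the average of $\Ad u^k$ over $|k|_\infty\leq\varepsilon_m^{-1/2}$, and let $P=(P_m)_m$. This is a unital positive map from $\A^\omega$ to $\A^\omega\cap\A'$, and $P\circ\Ad u^n=P$. It commutes with $\beta$. It also commutes with $\mathcal K$, since $\|c_k(g)-1\|=O(\varepsilon_m^{1/2})$ for $g\in K_m$ and $k$ in the range of averaging.

For $g=(g_m)\in\mathcal K$, the formula $Y_g(a)=(\varepsilon_m^{-1}(g_m(a)-a))_m$ defines a $\ast$-derivation from $\dom\Lip_0$ to $\A^\omega$. We define the \emph{magnified displacement} $y(g)=(y_1(g),\dots,y_d(g))$ by
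\[
y_j(g)\coloneqq\frac1{2\pi i}P\big(Y_g(u_j)u_j^\ast\big).
\]
Its entries are self-adjoint and commute with $\A$. They have self-adjoint representatives $(b_m)$ for which $\|b_m\|$ and $\varepsilon_m\Lip_0(b_m)$ are bounded independently of $m$ and $g$. The Leibniz rule and the identity $Y_{gh}=Y_g+g\circ Y_h$ give
\begin{equation}\label{y-eq}
P\big(Y_g(u^n)u^{-n}\big)=2\pi i\,n\cdot y(g),\qquad y(gh)=y(g)+g(y(h)).
\end{equation}

\begin{lemma}\label{nonzero-lemma}
There is $g\in\mathcal K$ with $y(g)\neq0$.
\end{lemma}

\begin{proof}
Write $\varepsilon=\varepsilon_m$, and let $r=\lceil\varepsilon^{-3/4}\rceil$. For large $m$, take $g_m$ and $j$ from Theorem \ref{speed-thm}; the index $j$ is constant along $\omega$. By \eqref{cocycle-eq},
\[
c_{r\mathbf e_j}-1=\sum_{k=0}^{r-1}\alpha_{k\theta\mathbf e_j}(c_{\mathbf e_j}-1)+O(r^2\varepsilon^2).
\]
By \eqref{central-eq}, applying $P_m$ changes the left side by $O(\varepsilon^{1/2})$. As $P_m$ commutes with $\alpha$, we obtain
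\[
c\,r\varepsilon\leq r\,\|P_m(c_{\mathbf e_j}-1)\|+O(\varepsilon^{1/2}).
\]
Dividing by $r\varepsilon\geq\varepsilon^{1/4}$ gives $2\pi\|y_j(g)\|\geq c$.
\end{proof}

Since $\A$ need not be simple, we localize over its center $\mathfrak Z$. For a character $x$ of $\mathfrak Z$, let $\A_x$ be the quotient of $\A$ by the closed ideal generated by $\ker x$, and let $\|\cdot\|_x$ be the quotient seminorm. We include a proof of two standard facts.

\begin{lemma}\label{fibre-lemma}
The algebra $\A_x$ is simple. For every neighborhood $O$ of $0$ in $\R^d$, there is $z\in\mathfrak Z$ with $x(z)=1$ and $\|zb\|\leq\sup_{w\in O}\|\alpha_w(b)\|_x$ for all $b\in\A$.
\end{lemma}

\begin{proof}
Let $H$ be the closure of $\theta\Z^d$ in $\R^d/\Z^d$. It preserves every closed ideal of $\A$, and its fixed point algebra is $\mathfrak Z$. Averaging a nonzero positive element of an ideal of $\A_x$ over $H$ thus produces a nonzero scalar in this ideal. Next, the compact group $\R^d/\Z^d$ acts ergodically on $\mathfrak Z$, hence transitively on its spectrum. So $\{x\circ\alpha_w:w\in O\}$ is a neighborhood of $x$. Take $z$ supported there, with $0\leq z\leq1$ and $x(z)=1$.
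\end{proof}

The algebra $\mathfrak Z$ is central in $\A^\omega$. By Lemma \ref{nonzero-lemma}, we can therefore fix $x$ so that some $y(g)$ is nonzero in the quotient $\mathfrak Q$ of $\A^\omega$ by the closed ideal generated by $\ker x$. Both $\mathcal K$ and $\beta$ act on $\mathfrak Q$, and $\A_x\subseteq\mathfrak Q$ by simplicity. We regard states of $\mathfrak Q$ as states of $\A^\omega$.

\begin{definition}
For $v\in\R^d$, let $N(v)$ be the infimum of the numbers $b\geq0$ for which there is a constant $C'$ such that
\[
\|\delta_v(a)\|_x\leq b\,\Lip(a)+C'\|a\|
\]
for all smooth self-adjoint $a$.
\end{definition}

Clearly $N$ is a seminorm. Testing on the real and imaginary parts of $u_j^k$, with $k\to\infty$, shows that it is a norm. It plays the role of the norm on a tangent space.

\begin{lemma}\label{contraction-lemma}
For every $g\in\mathcal K$, every state $\psi$ of $\mathfrak Q$ and every $t\in\R^d$,
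\[
N\big(t+\psi(\beta_t(y(g))-y(g))\big)\leq N(t).
\]
\end{lemma}

\begin{proof}
Fix $g$, $t$ and $r>0$. The constants $C_1,C_2$ below may depend on these data. Set
\[
D_m(a)\coloneqq\varepsilon_m^{-1}\big(\alpha_{\varepsilon_mt}(g_m(a))-g_m(a)\big).
\]
Then $\|D_m(a)\|\leq C|t|\Lip_0(a)$. On smooth elements, $D\coloneqq(D_m)_m$ equals $\delta_t+\beta_t\circ Y_g-Y_g$, so it is a derivation with values in $\A^\omega$.

Choose a ball $O$ around $0$ such that the inequality of Definition \ref{metric-def} holds on $3O$, and take $z$ from Lemma \ref{fibre-lemma}. When $\varepsilon_mt\in O$, every $b\in\dom\Lip$ satisfies
\[
\varepsilon_m^{-1}\|z(\alpha_{\varepsilon_mt}(b)-b)\|\leq(1+r)(N(t)+r)\Lip(b)+C_1\|b\|.
\]
Indeed, let $b'$ be a mollification of $b$ by a probability density supported in $O$. Since the balls of $\Lip$ are closed and convex, $\Lip(\alpha_w(b'))\leq(1+r)\Lip(b)+C_r\|b\|$ for $w\in2O$. Apply the definition of $N(t)$ to these elements, integrate along segments in the direction $t$, and let $b'\to b$. Taking $b=g_m(a)$, we find that for smooth self-adjoint $a$,
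\begin{equation}\label{D-eq}
\|zD(a)\|\leq(1+r)(N(t)+r)\Lip(a)+C_1\|a\|.
\end{equation}

By compactness of the torus, there is a finite set $S\subseteq\Z^d$ such that each $k\in\Z^d$ is a sum $k'+k''$ with $\theta k'\in O+\Z^d$ and $k''\in S$. Then $\alpha_{\theta k}(a)=u^{k''}\alpha_{\theta k'}(a)u^{-k''}$, and the Leibniz rule gives
\[
\|zD(\alpha_{\theta k}(a))\|\leq\|zD(\alpha_{\theta k'}(a))\|+2\|D(u^{k''})\|\,\|a\|.
\]
Together with \eqref{D-eq}, this yields
\begin{equation}\label{orbit-eq}
\sup_{k\in\Z^d}\|zD(\alpha_{\theta k}(a))\|\leq(1+r)^2(N(t)+r)\Lip(a)+C_2\|a\|.
\end{equation}

Let $\overline D_m$ be the average of $\alpha_{\theta k}\circ D_m\circ\alpha_{-\theta k}$ over $|k|_\infty\leq\varepsilon_m^{-1/2}$, and let $\overline D=(\overline D_m)_m$. The orbit of a smooth element is totally bounded for $\Lip_0$, and the $D_m$ are uniformly bounded for $\Lip_0$. So the supremum over $k$ commutes with the limit along $\omega$, and $\|z\overline D(a)\|$ is at most the right side of \eqref{orbit-eq}. On the other hand, $\overline D(u^n)=P(D(u^n)u^{-n})u^n$. By \eqref{y-eq} and continuity, for all smooth $a$,
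\[
\overline D(a)=\sum_j\zeta_j\,\delta_j(a),\qquad\text{where }\zeta\coloneqq t+\beta_t(y(g))-y(g).
\]

We pass to $\mathfrak Q$, where $z=1$. The $\zeta_j$ generate a unital C*-algebra $\mathfrak C$ commuting with $\A_x$. Since $\A_x$ is simple and unital, multiplication is injective on the algebraic tensor product $\mathfrak C\odot\A_x$. The resulting C*-norm dominates the spatial one, by Takesaki's theorem \cite{Takesaki}. Applying $\psi\otimes\mathrm{id}$, we conclude that $\|\delta_{\psi(\zeta)}(a)\|_x$ is at most the right side of \eqref{orbit-eq}. Thus $N(\psi(\zeta))\leq(1+r)^2(N(t)+r)$, and we let $r\to0$.
\end{proof}

In the commutative case, an element of $\mathcal K$ moves each point within its $\beta$-orbit. The next lemma replaces this fact.

\begin{lemma}\label{heinz-lemma}
There is a function $\varrho$ with $\lim_{\eta\to0}\varrho(\eta)=0$ and the following property. Let $b=(b_m)$, where $b_m=b_m^\ast$, $\|b_m\|\leq1$ and $\varepsilon_m\Lip_0(b_m)\leq1$. If a state $\psi$ of $\A^\omega$ satisfies $\psi(\beta_t(b^2))\leq\eta$ for all $t\in\R^d$, then $|\psi(g(b))|\leq\varrho(\eta)$ for all $g\in\mathcal K$.
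\end{lemma}

\begin{proof}
Let $\phi$ be the probability density on $\R^d$ proportional to $e^{-|t|}$, and set
\[
a_m\coloneqq\int\phi(t)\,\alpha_{\varepsilon_mt}(b_m^2)\,dt .
\]
Then $0\leq a_m\leq1$ and $e^{-|t|}a_m\leq\alpha_{\varepsilon_mt}(a_m)\leq e^{|t|}a_m$. For $0<s<1$, the L\"owner--Heinz inequality gives
\[
e^{-s|t|}a_m^s\leq\alpha_{\varepsilon_mt}(a_m^s)\leq e^{s|t|}a_m^s .
\]
Subdividing $t$, we deduce that $\varepsilon_m\Lip_0(a_m^s)\leq s$. Hence
\[
g_m(a_m)\leq g_m(a_m^s)\leq a_m^s+s .
\]
By equicontinuity, $a=(a_m)$ equals $\int\phi(t)\beta_t(b^2)\,dt$. So $\psi(a)\leq\eta$, and $\psi(a^s)\leq\eta^s$ by Jensen's inequality. Therefore
\[
\int\phi(t)\,\psi\big(g(\beta_t(b^2))\big)\,dt\leq\inf_{0<s<1}(\eta^s+s),
\]
and the right side tends to $0$ with $\eta$. The function $t\mapsto\psi(g(\beta_t(b^2)))$ is nonnegative and $2$-Lipschitz. Its value at $0$, which dominates $|\psi(g(b))|^2$, thus tends to $0$ at a rate depending only on $d$.
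\end{proof}

\begin{proof}[Proof of Theorem \ref{newman-thm}]
Assume Hypothesis \ref{small-hyp}. The gradients of the norm $N$ at its points of differentiability span $\R^d$, since otherwise $N$ would be invariant under a line of translations. So we can choose such a point $v$, with gradient $\xi$, for which some $\xi\cdot y(g)$ is nonzero in $\mathfrak Q$. Recall that $\xi\cdot v=N(v)$ and $|\xi\cdot w|\leq N(w)$ for all $w$. Let
\[
\mu\coloneqq\sup\{\psi(\xi\cdot y(g)):g\in\mathcal K,\ \psi\text{ a state of }\mathfrak Q\}.
\]
This number is finite. It is positive, because $y(g^{-1})=-g^{-1}(y(g))$.

Let $\eta>0$. Choose $g$ and $\psi$ such that $b\coloneqq\mu-\xi\cdot y(g)$, which is positive in $\mathfrak Q$, satisfies $\psi(b)\leq\eta$. Fix $w\in\R^d$ and apply Lemma \ref{contraction-lemma} with $t=w-sv$. As $s\to+\infty$, we get
\[
sN(v)-\xi\cdot w+\psi(\beta_{w-sv}(b))-\psi(b)\leq N(sv-w)=sN(v)-\xi\cdot w+o(1).
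\]
So any weak* cluster point $\psi'$ of $\psi\circ\beta_{-sv}$, as $s\to+\infty$, is a state of $\mathfrak Q$ with $\psi'(\beta_w(b))\leq\eta$ for all $w$. By positivity, $\psi'(\beta_w(b^2))\leq\|b\|\eta$. There is a constant $B\geq1$, independent of $g$ and $\eta$, such that Lemma \ref{heinz-lemma} applies to $b/B$. Using \eqref{y-eq}, we conclude that
\[
\mu\geq\psi'(\xi\cdot y(g^2))=2\mu-\psi'(b)-\psi'(g(b))\geq2\mu-\eta-B\varrho(\eta).
\]
This is impossible for small $\eta$.
\end{proof}

Theorem \ref{compact-thm} and Lemma \ref{uniform-lemma} now give our first main result.

\begin{corollary}\label{ms-cor}
If $\Lip$ is a continuous metric on $\A_\theta$, then $\ISO(\A_\theta,\Lip)$ is a compact Lie group. If $\Lip=\Lip_\Dirac$ for a spectral triple, then so is $\Iso(\A_\theta,\Hilbert,\Dirac)$.
\end{corollary}

\subsection{Badly Approximable Tori}

We now drop all regularity assumptions on the metric.

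\begin{definition}
The matrix $\theta$ is \emph{badly approximable} if $\inf_{n\in\Z^d\setminus\{0\}}|n|\dZ{\theta n}>0$.
\end{definition}

For such a matrix, each $u^n$ with $n\neq0$ fails to commute with some generator. So $\tau$ is the only tracial state, and all automorphisms preserve $\|\cdot\|_2$.

\begin{theorem}\label{bad-thm}
Let $\theta$ be badly approximable. Every locally compact group $G$ acting continuously and faithfully on $\A_\theta$ by bi-Lipschitz automorphisms is a Lie group. In particular, $\ISO(\A_\theta,\Lip)$ is a Lie group for every Lipschitz metric $\Lip$.
\end{theorem}

\begin{proof}
By the Gleason--Yamabe theorem, an open subgroup of $G$ has a compact normal subgroup with Lie quotient, and extensions of Lie groups are Lie groups \cite{Tao}. So we may assume that $G$ is compact. Suppose it is not a Lie group. Take $K_m$ from Lemma \ref{uniform-lemma}, and write $\varepsilon=\ell(K_m)$.

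We first prove that, for each $j$,
\begin{equation}\label{l2-eq}
\sup_{g\in K_m}\|g(u_j)-u_j\|_2=o(\varepsilon).
\end{equation}
A Lipschitz element $a$ has a gradient $\nabla a\in L^2(\A,\tau)^d$. The function $F(h)=\nabla h(u_j)$ is bounded and weakly continuous on $G$, so it lies in $L^2(G;L^2(\A,\tau)^d)$. Let $a=u_j-\mathbb E_{K_m}(u_j)$. Then $\nabla h(a)=\int_{K_m}(F(h)-F(hg))\,dg$. Since translations are continuous in $L^2(G)$, we can choose $h_m\in G$ such that $a'=h_m(a)$ satisfies $\|\nabla a'\|_2\to0$. We also have $\|a'\|\leq2\pi\varepsilon$, and $\mathbb E_{K_m}(a')=0$ because $K_m$ is normal.

Fix $R>1$, and let $a''$ be the mollification of $a'$ by a fixed smooth kernel rescaled to the ball of radius $R\varepsilon$. Then $\|a'-a''\|_2\leq R\varepsilon\|\nabla a'\|_2$ and $\Lip_0(a'')\leq C_1/R$, where $C_1$ depends only on the kernel. By \eqref{average-eq},
\[
\|a\|_2=\|a'-\mathbb E_{K_m}(a')\|_2\leq2R\varepsilon\|\nabla a'\|_2+C_1\varepsilon/R .
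\]
So $\|a\|_2=o(\varepsilon)$. As $g(u_j)-u_j=g(a)-a$ for $g\in K_m$, this proves \eqref{l2-eq}.

Now apply Theorem \ref{speed-thm} with $r=\lfloor c/\varepsilon\rfloor$, and set $b=c_{r\mathbf e_j}(g)-1$ for the resulting $g$ and $j$. For large $m$, using \eqref{l2-eq} and \eqref{central-eq}, we have
\[
\|b\|\geq c^2/2,\qquad\|b\|_2\to0,\qquad\Lip_0(b)=O(1/\varepsilon),\qquad\|\alpha_{\theta k}(b)-b\|\leq4\pi|k|\varepsilon .
\]
Let $\phi\geq0$ be a Schwartz function on $\R^d$ of integral $1$, whose Fourier transform is supported in the unit ball. For fixed $R$ and large $m$, set $\lambda=\lceil R/\varepsilon\rceil$ and
\[
b'\coloneqq\sum_{k\in\Z^d}(R\varepsilon)^d\phi(R\varepsilon k)\,\alpha_{\theta k}(J_\lambda b).
\]
By Poisson summation, the weights have sum $1$, and the Fourier coefficients of $b'$ vanish outside
\[
\Omega\coloneqq\{n\in\Z^d:|n|_\infty\leq\lambda,\ \dZ{\theta n}\leq R\varepsilon\}.
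\]
The last two estimates on $b$ give $\|b-b'\|\leq C_2/R$, with $C_2$ independent of $R$ and $m$. Fix $R$ with $C_2/R\leq c^2/4$.

For $n\in\Omega$, let $s_n$ be a shortest representative of $\theta n$ modulo $\Z^d$. The points $(\varepsilon n,s_n/\varepsilon)$ lie in a fixed bounded subset of $\R^{2d}$. They are uniformly separated, since $|n-n'|\,|s_n-s_{n'}|$ is bounded below for $n\neq n'$. So the cardinality of $\Omega$ is bounded in $m$, and $\|b'\|\leq|\Omega|\,\|b\|_2\to0$. This contradicts $\|b'\|\geq c^2/4$.
\end{proof}

\section{Actions of the Infinite Torus}\label{sec:torus}

We now construct commuting actions of infinitely many circles. Each circle acts by conjugation by $1+(z-1)e$, where $e$ is an approximately central projection of very small trace. Each one contributes a term of order one to the derivative of the action, and we must prevent these terms from accumulating. They cannot have disjoint supports, since $\A$ may be simple. Instead, when we add a projection, we deform all the earlier ones so that their derivatives vanish where the new one lives. The general scheme, with small conjugations at rapidly decreasing scales, is modeled on that of Anosov and Katok \cite{AK}.

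\subsection{Localized Projections}

We work throughout this section under the following assumption.

\begin{hypothesis}\label{well-hyp}
There are $c>0$ and a sequence of pairs $(n_1,n_2)$ of vectors in $\Z^d$, indexed by $m\in\N$, such that the numbers
\[
q\coloneqq\max_i|n_i|,\qquad\sigma\coloneqq\max_i\dZ{\theta n_i},\qquad\gamma\coloneqq\dZ{\theta n_1\cdot n_2}
\]
satisfy $0<c\,q\sigma\leq\gamma$ and $q\sigma\to0$.
\end{hypothesis}

\begin{convention}
We omit the index $m$. The symbols $O$ and $o$ refer to norms as $m\to\infty$.
\end{convention}

Let $s_i$ be a shortest representative of $\theta n_i$ modulo $\Z^d$. Changing the sign of $n_2$ if needed, we assume that $\theta n_1\cdot n_2\equiv\gamma$ modulo $\Z$. Since $\theta$ is antisymmetric and $|n_i\cdot s_j|\leq q\sigma$, we have for large $m$
\[
n_1\cdot s_1=n_2\cdot s_2=0,\qquad n_2\cdot s_1=-n_1\cdot s_2=\gamma .
\]
In particular $\gamma\to0$, and hence $q\to\infty$. Passing to a subsequence, let $n_i/q\to\xi_i$ and $s_i/\sigma\to\varsigma_i$. Then $\xi_i\cdot\varsigma_i=0$, while $\xi_2\cdot\varsigma_1=-\xi_1\cdot\varsigma_2\geq c$. So there is a basis $v_1,\dots,v_d$ of $\R^d$ with
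\[
v_1\in\R\varsigma_2,\qquad v_2\in\R\varsigma_1,\qquad\xi_i\cdot v_i=1,\qquad\xi_i\cdot v_j=0\quad(j\neq i).
\]
We set
\[
\partial_j\coloneqq\delta_{v_j},\qquad U_i\coloneqq u^{n_i},\qquad M\coloneqq\lceil\gamma^{-1/2}\rceil,\qquad\varepsilon\coloneqq\frac1{qM}.
\]
Then $U_1U_2=e^{2\pi i\gamma}U_2U_1$, $M\sigma=O(\varepsilon)$ and $q\varepsilon\to0$. By \eqref{comm-eq}, the $U_i$ are asymptotically central.

\begin{definition}
For $x=\sum_{k,l}x_{kl}U_1^kU_2^l$ and $r\in\N$, let
\[
|x|_r\coloneqq\sum_{k,l}|x_{kl}|\Big(1+\frac{|k|+|l|}M\Big)^r .
\]
A sequence of such elements is \emph{localized} if, for all $r$ and $i=1,2$, we have $|x|_r=O(1)$ and $|(U_i-1)x|_r+|x(U_i-1)|_r=O(1/M)$.
\end{definition}

Localized sequences form a $\ast$-algebra. By the Leibniz rule, it is stable under the derivations $\Delta_1$ and $\Delta_2$ which multiply $x_{kl}$ by $k/M$ and by $l/M$, respectively. Hence it is stable under
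\begin{equation}\label{scaled-eq}
\varepsilon\partial_j=2\pi i\Big(\frac{n_1\cdot v_j}q\Delta_1+\frac{n_2\cdot v_j}q\Delta_2\Big).
\end{equation}

\begin{lemma}\label{localized-lemma}
Let $x$ be localized, let $\chi\in C(\T)$ vanish at $1$, and let $i\in\{1,2\}$.
\begin{enumerate}
\item We have $\|[x,a]\|\leq C\varepsilon|x|_1\Lip_0(a)$ for all $a$, with $C$ independent of $x$ and $m$.
\item Both $\chi(U_i)x$ and $x\chi(U_i)$ are $o(1)$. Both $\chi(U_i)[x,a]$ and $[x,a]\chi(U_i)$ are $o(\varepsilon)$, uniformly for $a\in\mathcal B$.
\item Uniformly for smooth $a$,
\[
[x,a]=M\delta_{s_1}(a)\Delta_1x+M\delta_{s_2}(a)\Delta_2x+O\big(\varepsilon^2\max_{j,j'}\|\partial_j\partial_{j'}a\|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1) and (3) follow from Taylor's formula and the identity
\[
[U_1^kU_2^l,a]=(\alpha_{ks_1+ls_2}(a)-a)\,U_1^kU_2^l .
\]
For (2), note that $\chi$ is a uniform limit of continuous multiples of $z\mapsto z-1$. By (1), it suffices to treat this one function. The first claim is then part of the definition. For the second, we have
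\[
(U_i-1)[x,a]=[(U_i-1)x,a]-[U_i,a]x=O(\varepsilon/M)+O(\sigma)=o(\varepsilon),
\]
and the other side is similar.
\end{proof}

The following projections are variants of the Powers--Rieffel projections \cite{Rieffel81}, spread evenly between $U_1$ and $U_2$. Approximately central projections of a similar kind are studied in \cite{Walters}.

\begin{lemma}\label{projection-lemma}
There is a localized sequence of nonzero projections $e$ with $eU_2^{2M}e=0$.
\end{lemma}

\begin{proof}
Choose a real $\phi\in C_c^\infty((-1,1))$ with $\sum_{k\in\Z}\phi(t+k)^2=1$, and let $\Phi(t)=M^{-1/2}\phi(t/(M\gamma))$. Grouping the integers $l$ by their class modulo $M$, we get
\begin{equation}\label{partition-eq}
\sum_{l\in\Z}\Phi(t-l\gamma)^2=1\qquad(t\in\R).
\end{equation}
We identify functions on $\R/\Z$ with functions of $U_1=e^{2\pi it}$, so that $U_2f(t)=f(t-\gamma)U_2$. Since $M\gamma\to0$, all the functions below live in a small interval around $0$. Set
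\begin{equation}\label{projection-eq}
e\coloneqq\sum_{|l|<2M}\Phi\,U_2^l\,\Phi=\sum_{|l|<2M}\Phi(t)\Phi(t-l\gamma)\,U_2^l .
\end{equation}
On $\R$, the product $\Phi(t)\Phi(t-l\gamma)$ vanishes for $|l|\geq2M$. Thus $e=e^\ast\neq0$, the identity \eqref{partition-eq} gives $e^2=e$, and $\Phi U_2^{2M}\Phi=0$ gives $eU_2^{2M}e=0$.

Each of the $O(M)$ coefficient functions in \eqref{projection-eq} is supported in an interval of length $O(1/M)$, and its $r$-th derivative is $O(M^{r-1})$. So its $k$-th Fourier coefficient is $O(M^{-2}(1+|k|/M)^{-r})$ for every $r$, whence $|e|_r=O(1)$. The coefficients of $U_2^l$ in $(U_1-1)e$ and in $(U_2-1)e$ are
\[
(e^{2\pi it}-1)\Phi(t)\Phi(t-l\gamma)\quad\text{and}\quad(\Phi(t-\gamma)-\Phi(t))\Phi(t-l\gamma).
\]
They obey the same bounds with an extra factor $1/M$. Taking adjoints completes the proof.
\end{proof}

\subsection{The Inductive Construction}

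We fix the sequence $e$ of Lemma \ref{projection-lemma}. Given $\eta>0$, choose a smooth function $\chi:\T\to[0,1+\eta]$ of mean $1$ with $\chi(1)=0$. Set $\chi_j=\chi(U_j)$ for $j=1,2$, and $\chi_j=1$ for $j>2$.

\begin{lemma}\label{collapse-lemma}
Let $\mathfrak F$ be a finite dimensional commutative unital $\ast$-subalgebra of $\A$ consisting of smooth elements. There are smooth unitaries $S=1+o(1)$, and smooth projections $e'$ commuting with $S\mathfrak FS^\ast$, such that for all $f\in\mathfrak F$ and all $j$,
\[
\partial_j(SfS^\ast)=\chi_j\,\partial_jf+o(1),\qquad e'-e=o(\varepsilon),\qquad\partial_j(e'-e)=o(1).
\]
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_r$ be the minimal projections of $\mathfrak F$. The usual connection form $b_j=\sum_k\partial_j(f_k)f_k$ is skew-adjoint, and $\partial_jf=[b_j,f]$ for $f\in\mathfrak F$. Since $\chi$ has mean $1$, there is a smooth real function $\zeta$ on $\T$ with $\frac d{dt}\zeta(e^{2\pi it})=\chi(e^{2\pi it})-1$. Set
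\[
X\coloneqq\frac1{2q}\sum_{j=1}^2\big(\zeta(U_j)b_j+b_j\zeta(U_j)\big),\qquad S\coloneqq\exp X .
\]
Then $X$ is skew-adjoint and $X=O(1/q)$. By the choice of the basis $(v_j)$ and asymptotic centrality, $\partial_jX=(\chi_j-1)b_j+o(1)$. The second derivatives of $X$ are $O(q)$. The same three estimates hold for $S-1$. Writing $f'=SfS^\ast$, we obtain
\[
\partial_jf'=\partial_jf+(\chi_j-1)[b_j,f]+o(1)=\chi_j\partial_jf+o(1)=\partial_j(f)\chi_j+o(1),
\]
and the second derivatives of $f'$ are $O(q)$.

Let $x$ be localized. Each $s_i/\sigma$ converges to a multiple of $v_1$ or $v_2$. So, up to $o(\varepsilon)$, the element $M\delta_{s_i}(f')$ is a scalar $O(\varepsilon)$ times $\partial_j(f)\chi_j$, for some $j\leq2$. Assertions (2) and (3) of Lemma \ref{localized-lemma} now give
\[
[x,f']=o(\varepsilon)+O(\varepsilon^2q)=o(\varepsilon).
\]
We apply this to $e$ and to $\varepsilon\partial_je$. Since Assertion (1) gives $[e,\partial_jf']=O(\varepsilon q)$, we get
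\[
[e,f']=o(\varepsilon),\qquad\partial_j[e,f']=[\partial_je,f']+[e,\partial_jf']=o(1).
\]
The self-adjoint element $\tilde e=\sum_kf_k'ef_k'=e+\sum_kf_k'[e,f_k']$ commutes with $S\mathfrak FS^\ast$. It satisfies $\tilde e-e=o(\varepsilon)$ and $\partial_j(\tilde e-e)=o(1)$. Let $e'$ be its spectral projection for the part of the spectrum near $1$. Comparing the Cauchy integrals for $e'$ and $e$ over the circle of center $1$ and radius $1/2$, we find that $e'-e=o(\varepsilon)$ and
\[
\partial_j(e'-e)=O\big(\|\partial_j(\tilde e-e)\|+\|\tilde e-e\|\,\|\partial_je\|\big)=o(1),
\]
because $\partial_je=O(1/\varepsilon)$.
\end{proof}

\begin{notation}
For a smooth unitary $w$, let $h_j(w)\coloneqq w^\ast\partial_jw$. For a tuple $\mathbf p=(e_1,\dots,e_k)$ of commuting smooth projections and $z\in\T^\N$, let
\[
w_{\mathbf p}(z)\coloneqq\prod_{i=1}^k\big(1+(z_i-1)e_i\big),\qquad\Lambda(\mathbf p)\coloneqq\sup_{j,\,z,\,a\in\mathcal B}\big\|[h_j(w_{\mathbf p}(z)),a]\big\|.
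\]
\end{notation}

For smooth $a$ we have $\partial_j(waw^\ast)=w(\partial_ja+[h_j(w),a])w^\ast$. By mollification, there is thus a constant $C_0$, depending only on the basis $(v_j)$, such that
\begin{equation}\label{lip-eq}
\Lip_0\circ\Ad w_{\mathbf p}(z)\leq C_0\,(1+\Lambda(\mathbf p))\,\Lip_0 .
\end{equation}
The point of the next lemma is that its first estimate involves a maximum and not a sum.

\begin{lemma}\label{step-lemma}
There is a constant $\Lambda_0$ with the following property. Let $\mathbf p$ be a tuple of $k\geq0$ commuting smooth projections, and let $\eta>0$. There are a tuple $\mathbf p'$ of $k+1$ commuting smooth projections and a smooth $x\neq0$ such that, for all $z\in\T^\N$ and $a\in\mathcal B$:
\begin{enumerate}
\item $\Lambda(\mathbf p')\leq\max\{(1+\eta)\Lambda(\mathbf p),\Lambda_0\}+\eta$;
\item $\|\Ad w_{\mathbf p'}(z)(a)-\Ad w_{\mathbf p}(z)(a)\|\leq\eta$;
\item $\Ad w_{\mathbf p'}(z)(x)=z_{k+1}x$.
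\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\in\T$, let $V=1+(\lambda-1)e$. Then
\[
\varepsilon h_j(V)=(\lambda-1)\,\varepsilon\partial_je+|\lambda-1|^2\,e\,\varepsilon\partial_je
\]
is a bounded combination of two localized sequences. By Lemma \ref{localized-lemma}(1), the supremum $\Lambda_0$ of $\|[h_j(V),a]\|$ over all $m$, $j$, $\lambda$ and $a\in\mathcal B$ is finite. It does not depend on $\mathbf p$ or $\eta$. For $j>2$, these commutators tend to $0$ uniformly, by \eqref{scaled-eq}.

Apply Lemma \ref{collapse-lemma} to the unital algebra $\mathfrak F$ generated by $\mathbf p$, and let
\[
\mathbf p'\coloneqq(Se_1S^\ast,\dots,Se_kS^\ast,e').
\]
We show that this tuple works for large $m$. All estimates below are uniform in $z$ and in $a\in\mathcal B$. Let $w=w_{\mathbf p}(z)$, $\lambda=z_{k+1}$ and $V'=1+(\lambda-1)e'$, so that $w_{\mathbf p'}(z)=SwS^\ast V'$. Assertion (2) holds because $S-1$, $e'-e$ and $[e,a]$ are $o(1)$.

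By Lemma \ref{collapse-lemma}, $h_j(SwS^\ast)=\chi_jh_j(w)+o(1)$ and $h_j(V')=h_j(V)+o(1)$. The unitary $V'$ asymptotically commutes with $\chi_j$, by Lemma \ref{localized-lemma}(2). It also asymptotically commutes with $h_j(w)$, which ranges over a fixed compact set. Therefore
\[
h_j(w_{\mathbf p'}(z))=V'^\ast h_j(SwS^\ast)V'+h_j(V')=\chi_jh_j(w)+h_j(V)+o(1).
\]
As $\chi_j$ is asymptotically central and $\mathcal B$ is compact, we get
\[
[h_j(w_{\mathbf p'}(z)),a]=T_1+T_2+o(1),\qquad T_1\coloneqq\chi_j[h_j(w),a],\quad T_2\coloneqq[h_j(V),a],
\]
and also $T_1=[h_j(w),a]\chi_j+o(1)$. We have $\|T_1\|\leq(1+\eta)\Lambda(\mathbf p)$ and $\|T_2\|\leq\Lambda_0$. If $j>2$, then $T_2=o(1)$. If $j\leq2$, then $\chi_jT_2$ and $T_2\chi_j$ are $o(1)$ by Lemma \ref{localized-lemma}(2). In both cases $T_1^\ast T_2$ and $T_1T_2^\ast$ are $o(1)$, which implies
\[
\|T_1+T_2\|\leq\max\{\|T_1\|,\|T_2\|\}+o(1).
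\]
This proves (1).

Finally, let $f_i'$ be the minimal projections of $S\mathfrak FS^\ast$, and set
\[
x\coloneqq e'\Big(\sum_if_i'\,U_2^{2M}f_i'\Big)(1-e').
\]
This element commutes with $S\mathfrak FS^\ast$, and $e'x=x$ while $xe'=0$. This gives (3). By \eqref{comm-eq}, $[U_2^{2M},f_i']=O(M\sigma)$. Hence $x=eU_2^{2M}(1-e)+o(1)=eU_2^{2M}+o(1)$, and $x\neq0$ for large $m$.
\end{proof}

\begin{theorem}\label{action-thm}
Assume Hypothesis \ref{well-hyp}. There are a constant $C$ and a faithful continuous action $\rho$ of $\T^\N$ on $\A_\theta$ such that $\Lip_0\circ\rho(z)\leq C\Lip_0$ for all $z$. Moreover, $\ell(\rho(z))\leq4^{-k^2}$ whenever $z_1=\dots=z_k=1$.
\end{theorem}

\begin{proof}
Starting from the empty tuple, apply Lemma \ref{step-lemma} repeatedly to obtain tuples $\mathbf p_k$ and elements $x_k$. At step $k\geq1$, choose $\eta_k\leq4^{-k^2}$ such that $\eta_k\Lip_0(x_i)\leq2^{-k}\|x_i\|$ for all $i<k$. Since $\sum_k\eta_k<\infty$, Assertion (1) shows that $\Lambda(\mathbf p_k)$ is bounded. By \eqref{lip-eq}, the actions $\rho_k=\Ad w_{\mathbf p_k}$ take values in a single set $\Aut(\A,\Lip_0,C)$, which is compact by Theorem \ref{compact-thm}. By Assertion (2), they converge uniformly to a continuous action $\rho$ with the same Lipschitz bound, and
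\[
\|\rho(z)(a)-\rho_k(z)(a)\|\leq\Lip_0(a)\sum_{i>k}\eta_i .
\]
This gives the bound on $\ell$. It also gives $\|\rho(z)(x_k)-z_kx_k\|\leq\|x_k\|/2$. So
\[
\bar x_k\coloneqq\int_{\T^\N}\overline{z_k}\,\rho(z)(x_k)\,dz
\]
is nonzero. Since $\rho(z)(\bar x_k)=z_k\bar x_k$ for every $k$, the action is faithful.
\end{proof}

\section{Applications}\label{sec:applications}

We now realize these actions as isometries of spectral triples, verify Hypothesis \ref{well-hyp}, and return to the behavior of isometry groups under limits.

\subsection{Spectral Triples with Non-Lie Isometry Groups}

\begin{theorem}\label{triple-thm}
Assume Hypothesis \ref{well-hyp}, and let $G$ be a compact metrizable Abelian group. There is a metric spectral triple $(\A_\theta,\Hilbert,\Dirac)$ such that $\Lip_\Dirac$ is a Lipschitz metric and $G$ embeds as a closed subgroup of $\Iso(\A_\theta,\Hilbert,\Dirac)$. If $G=\Z_p$, we can arrange that $(1+\Dirac^2)^{-s/2}$ is of trace class exactly when $s>d$.
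\end{theorem}

\begin{proof}
The characters of $G$ embed it in $\T^\N$, so $G$ acts through Theorem \ref{action-thm}. Represent $\A$ on $L^2(G;\Hilbert_0)$ by $(\pi(a)\xi)(g)=g^{-1}(a)\xi(g)$. The translations $\lambda_g$ satisfy $\lambda_g\pi(a)\lambda_g^\ast=\pi(g(a))$, so $\|[\lambda_g,\pi(a)]\|\leq\ell(g)\Lip_0(a)$.

Choose trigonometric polynomials $F_k$ on $G$ which are nonnegative, positive definite and of integral $1$, and numbers $\mu_k\geq1$, such that for every character $\phi$,
\begin{equation}\label{kernel-eq}
\sum_k\mu_k\int_GF_k(g)\ell(g)\,dg<\infty,\qquad\sum_k\mu_k\big(1-\widehat{F_k}(\phi)\big)<\infty .
\end{equation}
This is possible with $\mu_k=1$, by taking a rapidly concentrating approximate unit. The operator $T=\sum_k\mu_k(1-\lambda(F_k))$ on $L^2(G)$ is diagonal in the basis of characters. It has compact resolvent, since each $\lambda(F_k)$ is a positive contraction of finite rank. By \eqref{kernel-eq}, the commutators of its partial sums with $\pi(a)$ are bounded by a fixed multiple of $\Lip_0(a)$. So, for Lipschitz $a$, the operator $\pi(a)$ preserves the domain of $T\otimes1$, and the commutator obeys the same bound.

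Let $\sigma_1,\sigma_2$ be Pauli matrices, and set
\[
\Hilbert\coloneqq L^2(G)\otimes\Hilbert_0\otimes\C^2,\qquad\Dirac\coloneqq1\otimes\Dirac_0\otimes\sigma_1+T\otimes1\otimes\sigma_2 .
\]
Then $\Dirac^2=\Dirac_0^2+T^2$, so $\Dirac$ has compact resolvent. It commutes with the $\lambda_g$, so $G\subseteq\Iso(\A,\Hilbert,\Dirac)$. Since the action is uniformly Lipschitz, $\Lip_\Dirac\leq C'\Lip_0$ for some $C'$.

Conversely, let $\Lip_\Dirac(a)<\infty$. Averaging $\Dirac$ with its conjugate by $\sigma_1$ shows that $\|[1\otimes\Dirac_0,\pi(a)]\|\leq\Lip_\Dirac(a)$. Thus, for each $t\in\R$, we have $\|[e^{it\Dirac_0},g^{-1}(a)]\|\leq|t|\Lip_\Dirac(a)$ for almost all $g$, and by continuity for all $g$. Taking $g=1$ gives $\Lip_{\Dirac_0}(a)\leq\Lip_\Dirac(a)$. So $\Lip_\Dirac$ is a Lipschitz metric, and the triple is metric.

For $G=\Z_p$, use the embedding $t\mapsto(\exp(2\pi it/p^k))_{k\geq1}$. Then $\ell\leq4^{-k^2}$ on $p^k\Z_p$. So \eqref{kernel-eq} holds when $F_k$ is the normalized indicator function of $p^k\Z_p$ and $\mu_k=2^{k^2}$. A character of order $p^k$, with $k\geq2$, has eigenvalue at least $2^{(k-1)^2}$. Hence $T$ has $R^{o(1)}$ eigenvalues below $R$, as $R\to\infty$. The last assertion follows from Weyl's law for $\Dirac_0$.
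\end{proof}

\subsection{Rotation Algebras and Generic Quantum Tori}

\begin{theorem}\label{dichotomy-thm}
Let $d=2$, and let the off-diagonal entries of $\theta$ be $\pm\vartheta$, with $\vartheta$ irrational. The following are equivalent.
\begin{enumerate}
\item $\inf_{q\geq1}q\dZ{q\vartheta}>0$, that is, $\vartheta$ is badly approximable.
\item Every locally compact group acting continuously and faithfully on $\A_\theta$ by bi-Lipschitz automorphisms is a Lie group.
\item $\ISO(\A_\theta,\Lip)$ is a Lie group for every Lipschitz metric $\Lip$.
\item $\Iso(\A_\theta,\Hilbert,\Dirac)$ is a Lie group whenever $\Lip_\Dirac$ is a Lipschitz metric.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $|n|\dZ{\theta n}\geq|k|\dZ{k\vartheta}$ for each coordinate $k$ of $n$. So (1) implies (2), by Theorem \ref{bad-thm}. By Theorem \ref{compact-thm}, (2) implies (3) and (3) implies (4). If (1) fails, choose integers $q$ with $q\dZ{q\vartheta}\to0$, and let $n_i=q\mathbf e_i$. Then $\sigma=\dZ{q\vartheta}>0$, and $\gamma=\dZ{q^2\vartheta}=q\sigma$ as soon as $q\sigma<1/2$. So Hypothesis \ref{well-hyp} holds, and (4) fails by Theorem \ref{triple-thm}.
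\end{proof}

\begin{remark}
If $\theta$ is badly approximable, then the compact groups which embed in the isometry group of some Lipschitz metric are exactly the compact Lie groups. Indeed, $\theta$ has an irrational entry, so there are monomials $U_1,U_2$ which commute up to $e^{2\pi i\gamma}$ with $\gamma>0$ as small as we wish. Given $r$, and with $e$ as in \eqref{projection-eq}, the elements $U_2^{2Mk}eU_2^{-2Ml}$, for $0\leq k,l\leq r$, are smooth matrix units when $\gamma$ is small. So $U(r)$ acts faithfully by smooth inner automorphisms, and it preserves the Lipschitz metric $\sup_{g\in U(r)}\Lip_0\circ g$.
\end{remark}

In higher dimensions, we use Dani's correspondence between Diophantine approximation and flows on spaces of lattices \cite{Dani}.

\begin{theorem}\label{generic-thm}
For each $d\geq2$, Lebesgue almost every antisymmetric matrix $\theta$ satisfies Hypothesis \ref{well-hyp}.
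\end{theorem}

\begin{proof}
For $d=2$, this follows from the proof of Theorem \ref{dichotomy-thm}, since badly approximable numbers form a null set. Let $d\geq3$. Let $H$ be the identity component of the orthogonal group of the form $(x,y)\mapsto x\cdot y$ on $\R^d\times\R^d$. It is a simple Lie group with finite center, and $\Gamma=H\cap SL_{2d}(\Z)$ is a lattice in $H$. Define elements of $H$ by
\[
a_t(x,y)=(e^{-t}x,e^ty),\qquad h_\theta(x,y)=(x,y+\theta x).
\]
By Moore's theorem \cite{Moore}, the flow $a_t$ is ergodic on $H/\Gamma$. So almost every point returns to each nonempty open set at arbitrarily large positive times. This property is invariant under the parabolic subgroup $H^-$ of those $h$ for which $a_tha_{-t}$ converges as $t\to+\infty$. The map $(h,\theta)\mapsto hh_\theta$, with $h\in H^-$, is a diffeomorphism onto an open subset of $H$. By Fubini's theorem, $h_\theta\Gamma$ has the property for almost every $\theta$.

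Fix such a $\theta$, and let $0<r<1/2$. Let $J$ be an antisymmetric matrix with $J\mathbf e_1=\mathbf e_2$ and $J\mathbf e_2=-\mathbf e_1$. The lattice $h_Ja_{-\log r}\Z^{2d}$ contains $r(\mathbf e_1,\mathbf e_2)$ and $r(\mathbf e_2,-\mathbf e_1)$. So there are $t$, vectors $n_i\in\Z^d$ and vectors $s_i\equiv\theta n_i$ such that the two points $(e^{-t}n_i,e^ts_i)$ lie within $r/100$ of these two vectors. Then $q\sigma\leq2r^2$ and $r^2/2\leq n_2\cdot s_1\leq2r^2$. Hence $\gamma\geq r^2/2\geq q\sigma/4>0$. We conclude by letting $r\to0$.
\end{proof}

\subsection{Semicontinuity of Isometry Groups}

In the inductive limits of \cite{BCFL}, groups of isometries are approximated by their quotients, and the kernels are small subgroups. Near a continuous metric there are no such kernels. We obtain instead an analogue of Ebin's semicontinuity theorem \cite{Ebin}.

\begin{corollary}
Let $\Lip$ be a continuous metric on $\A_\theta$. Let $\Lip_n$ be Lipschitz metrics, not necessarily continuous, with $C_n^{-1}\Lip\leq\Lip_n\leq C_n\Lip$ and $C_n\to1$. For large $n$, the group $G_n=\ISO(\A_\theta,\Lip_n)$ is a Lie group, and there are injective continuous homomorphisms $f_n:G_n\to\ISO(\A_\theta,\Lip)$ with
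\[
\lim_{n\to\infty}\sup_{g\in G_n}\ell(g^{-1}f_n(g))=0 .
\]
\end{corollary}

\begin{proof}
We have $G_n\subseteq\Aut(\A,\Lip,C_n^2)$, so $G_n$ is a Lie group for large $n$, by Theorem \ref{newman-thm}. By Theorem \ref{compact-thm}, the groups $G_n$ eventually lie in any given neighborhood of $G=\ISO(\A,\Lip)$ in the compact metric space $\Aut(\A,\Lip,2)$. As $G$ is a compact manifold, it is a retract of one such neighborhood. Restricting the retraction gives continuous maps $G_n\to G$ whose uniform distance to the inclusion tends to $0$. So they are asymptotically multiplicative, uniformly.

Grove, Karcher and Ruh proved that a continuous almost homomorphism between compact Lie groups is uniformly close to a continuous homomorphism, with bounds depending only on the target \cite{GKR}. This provides $f_n$. Then $\ell(\ker f_n)\to0$, so $f_n$ is injective for large $n$, again by Theorem \ref{newman-thm}.
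\end{proof}

\end{document}
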